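\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\ida}{\mathfrak a}
\newcommand{\Ss}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\norm}{\mathrm N}
\newcommand{\sha}{\mathrm{Sh}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}

\title{Solvable extensions of number fields ramified in a prescribed set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
By a theorem of Shafarevich, every finite solvable group $G$ is a Galois group over every number field $k$. In the known proofs the ramified primes are supplied by the Chebotarev density theorem, so they cannot be taken from an arbitrary set. We call a set of primes thick if the sum of $\norm\p^{-s}$ over it diverges for every $s<1$. All sets of positive density are thick, and so are many sets of density zero.

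We prove that $G$ has a tame realization unramified outside any given set $S$, provided that, for every prime power $q$ dividing the exponent of $G$, the primes of $S$ with norm $1$ modulo $q$ form a thick set. In particular, if the primes of $k$ are divided into finitely many classes, then one class suffices to realize all finite solvable groups.

\section*{Introduction}
Let $k$ be a number field and let $S$ be a set of primes of $k$. Following Harbater \cite{Harbater}, we write
\[\pi_A(k,S)=\{\gal(L/k):\ L/k\text{ finite Galois, unramified outside }S\}.\]
The inverse Galois problem with prescribed ramification asks which groups belong to this set. Let $S(X)$ be the set of primes of $S$ of norm at most $X$. We say that $S$ is \emph{thick} if for every $\eta>0$ there are arbitrarily large $X$ with
\[|S(X)|\geq X^{1-\eta}.\]
Equivalently, $\sum_{\p\in S}\norm\p^{-s}$ diverges for every $s<1$. For a prime power $q$ we put
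\[S_q=\{\p\in S:\ \norm\p\equiv1\pmod q\}.\]

We will show that a finite solvable group $G$ belongs to $\pi_A(k,S)$ as soon as $S_q$ is thick for every prime power $q$ dividing its exponent (Theorem \ref{main}). The congruences are already needed for abelian groups. Nothing else is assumed about the splitting of the primes of $S$ in extensions of $k$. Finite sets, and infinite sets which are not thick, are not treated here.

Shafarevich's construction \cite{Shafarevich}, presented in \cite{SW} and in Chapter IX of \cite{NSW}, takes its primes from Chebotarev sets of primes splitting in larger and larger fields. For other constructions of solvable extensions see \cite{Neukirch}, \cite{HW}, \cite{HLMR} and the recent solution of the Grunwald problem by Demeio \cite{Demeio}. Galois groups with ramification in a set of density one are studied in \cite{NSW}. Ivanov \cite{Ivanov}, \cite{Ivanov2} extended much of that theory to stable sets and to Chebotarev sets, which have positive density. As far as we know, the realization of all solvable groups was open even when the $S_q$ are arbitrary sets of positive density.

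\section{Preliminary results}
Throughout the paper $l$ is a prime number, possibly $2$, and an $l$-extension is a finite Galois extension of $l$-power degree. We write $G_k$ for the absolute Galois group of $k$, and all its homomorphisms are continuous. If $\Sigma$ is a set of places of $k$, a place of an extension of $k$ is said to be outside $\Sigma$ when it does not lie above $\Sigma$.

We first recall three known results.

\begin{teo}\label{reciprocity}
Let $K$ be a number field containing $\mu_l$ and let $\Sigma$ be a finite set of places containing those above $l$ and $\infty$. If the divisors of $\alpha,\beta\in K^*$ have no common prime outside $\Sigma$, put
\[\leg\alpha\beta=\prod_{\PP\notin\Sigma,\ v_\PP(\beta)\neq0}\leg\alpha\PP^{v_\PP(\beta)},\]
where the factors are $l$-th power residue symbols. Then $\leg\alpha\beta\leg\beta\alpha^{-1}$ depends only on the classes of $\alpha$ and $\beta$ in $\prod_{w\in\Sigma}K_w^*/K_w^{*l}$, and it is $1$ if one of these classes is trivial.
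\end{teo}
\begin{proof}
By the power reciprocity law the quotient is a product of Hilbert symbols at the places of $\Sigma$; see Exercise 2 in \cite{CF}.
\end{proof}

\begin{teo}\label{duality}
Let $k$ be a number field.
\begin{enumerate}
\item[(a)] The decomposition groups in $G_k$ are topologically finitely generated.
\item[(b)] Let $\Sigma$ be a finite set of places containing those above $l$ and $\infty$, and let $G_\Sigma$ be the Galois group of the maximal extension of $k$ unramified outside $\Sigma$. For a finite $\F_l[G_\Sigma]$-module $E$ put $E'=\mathrm{Hom}(E,\mu_l)$, and let $\sha^i(G_\Sigma,E)$ be the group of classes in $H^i(G_\Sigma,E)$ which vanish at all places of $\Sigma$. There is a perfect pairing, natural in $E$, between $\sha^2(G_\Sigma,E)$ and $\sha^1(G_\Sigma,E')$.
\end{enumerate}
\end{teo}
\begin{proof}
See Theorems 7.4.1 and 8.6.7 of \cite{NSW}.
\end{proof}

\begin{lemma}\label{bombieri}
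For vectors $w,v_1,\dots,v_n$ of a Hilbert space,
\[\sum_i|\langle w,v_i\rangle|^2\leq\|w\|^2\max_i\sum_j|\langle v_i,v_j\rangle|.\]
\end{lemma}
\begin{proof}
This inequality is due to Bombieri \cite{Bombieri}.
\end{proof}

Next we need a form of Shafarevich's shrinking procedure. We fix a finite group $\Gamma$ and a power $q>1$ of $l$.

\begin{defn}
Let $F=F(n)$ be the free group on the symbols $x_{i,\gamma}$, with $1\leq i\leq n$ and $\gamma\in\Gamma$, and let $\Gamma$ act by left multiplication on the second index. Put $F_1=F$ and $F_{j+1}=F_j^l[F_j,F]$. We define
\[P(n,j)=F/F_{j+1}F^q,\qquad E(n,j)=\ker\bigl(P(n,j)\to P(n,j-1)\bigr).\]
A \emph{shrinking} is a $\Gamma$-equivariant surjective homomorphism $F(m)\to F(n)$.
\end{defn}

Thus $P(n,j)$ is a finite $l$-group of exponent dividing $q$, and $P(n,0)=1$. For $j\geq1$ its Frattini quotient is $P(n,1)=E(n,1)$, and $E(n,j)$ is a central elementary abelian subgroup, which we write additively. Every finite $l$-group of exponent dividing $q$ with an action of $\Gamma$ is an equivariant quotient of some $P(n,j)$. We use the same letter for a shrinking and for the maps which it induces.

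\begin{lemma}\label{shrinking}
Given $n,j,t\geq1$, there is an $m$ such that any $t$ elements, each lying in $E(m,j)$ or in $E(m,1)\otimes E(m,j)$, are simultaneously killed by some shrinking $F(m)\to F(n)$.
\end{lemma}
\begin{proof}
Take $m=nw$ and regard $F=F(m)$ as the free product of $w$ copies of $F(n)$. For $a\in\{0,1\}^w$ let $\rho_a:F\to F(n)$ be the identity on the $i$-th copy if $a_i=1$, and trivial on it otherwise. If $a\neq0$, this is a shrinking.

Let $X_1$ be the set of free generators and let $X_{j+1}$ consist of the elements $x^l$ and $[x,y]$, with $x\in X_j$ and $y\in X_1$. By induction $F_j$ is the normal closure of $X_j$, since modulo the normal closure of $X_{j+1}$ the elements of $X_j$ are central of order dividing $l$. Hence $X_j$ spans $E(m,j)$.

An element $x\in X_j$ is built from at most $j$ generators, and it becomes trivial when any one of them is replaced by $1$. If $J$ is the set of copies containing these generators, then in $E(n,j)$ we have
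\[\rho_a(x)=\Bigl(\prod_{i\in J}a_i\Bigr)\rho_{(1,\dots,1)}(x).\]
So the coordinates of the images of our $t$ elements are polynomials in $a$ over $\F_l$, of degree at most $j+1$ and without constant term. The number of these polynomials is bounded independently of $w$. Substituting $a_i=y_i^{l-1}$ with $y_i\in\F_l$, we obtain a nonzero common zero from the Chevalley--Warning theorem, once $w$ is large enough.
\end{proof}

We turn to thick sets. If a finite union of sets is thick, then so is one of them. This has the following consequence.

\begin{lemma}\label{limit}
If $S$ is a thick set of primes of $k$, then there is a $g\in G_k$ such that, for every finite Galois extension $L/k$, the primes of $S$ whose Frobenius class in $L/k$ contains $g|_L$ form a thick set.
\end{lemma}
\begin{proof}
For a fixed $L$ the elements $g$ with this property form a nonempty closed subset of $G_k$, which decreases as $L$ grows. By compactness these subsets have a common element.
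\end{proof}

A thick set need not be equidistributed in any fixed extension. Our substitute for the Chebotarev theorem says that $S(X)$ is biased only for a few of the characters whose conductor is bounded by a power of $X$. It is proved by the classical device of applying the large sieve to a high power of a sum over primes; for Artin characters compare \cite{LOS}. If $\chi$ is an Artin character of a number field $K$, we write $\chi(\QQ)$ for its value on the Frobenius class of a prime $\QQ$, with $\chi(\QQ)=0$ if $\chi$ is ramified at $\QQ$.

\begin{lemma}\label{sieve}
Let $K$ be a number field and let $C,D\geq1$. There is an $\eta\in(0,1/4)$ such that the following holds for all large $X$. Let $\mathcal T$ be a set of at least $X^{1-\eta}$ primes of $K$ of norm at most $X$. Let $\mathcal F$ be the set of irreducible characters $\chi$ of $G_K$ which factor through an $l$-extension $L/K$ with $[L:K]\leq D$ and $|\mathrm{disc}\,L|\leq X^C$, and which satisfy
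\[\Bigl|\sum_{\QQ\in\mathcal T}\chi(\QQ)\Bigr|\geq\frac{|\mathcal T|}{2D}.\]
Then $|\mathcal F|\leq X^{1/2}$.
\end{lemma}
\begin{proof}
The set $\mathcal F$ is finite by Hermite's theorem, and $\chi(1)^2\leq D$ for $\chi\in\mathcal F$. Let $a_\chi$ be the completely multiplicative function on integral ideals with $a_\chi(\QQ)=\chi(\QQ)$ if $\norm\QQ>4D^2$, and $a_\chi(\QQ)=0$ otherwise. For $\chi,\chi'\in\mathcal F$ we write
\[\sum_\ida a_\chi(\ida)\overline{a_{\chi'}(\ida)}\,\norm\ida^{-s}=L(s,\chi\overline{\chi'})H(s).\]
For $\Re s\geq3/4$ the Euler factors of $H$ are $1+O(\norm\QQ^{-3/2})$, except at the $O(\log X)$ primes which are small or ramified, where they are $O(1)$. So $H$ is holomorphic and bounded by a fixed power of $X$ in this half-plane.

Suppose that $\chi\neq\chi'$. Then $\chi\overline{\chi'}$ is a character of an $l$-group and has no trivial constituent. Since $l$-groups are monomial, $L(s,\chi\overline{\chi'})$ is a product of at most $D$ entire Hecke $L$-functions, of bounded degree and of conductor at most $X^{2CD}$. By the convexity bound (Chapter 5 of \cite{IK}) our Dirichlet series is $O\bigl(X^c(2+|\Im s|)^c\bigr)$ for $3/4\leq\Re s\leq2$, where $c>0$ depends only on $K$, $C$ and $D$.

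We fix an integer $\nu\geq8(c+1)$ and put $\eta=1/(20\nu)$ and $Z=X^\nu$. In the space of square summable functions on integral ideals we consider the vectors $v_\chi(\ida)=a_\chi(\ida)\exp(-\norm\ida/(2Z))$. Mellin inversion and a shift of the contour to $\Re s=3/4$ give
\[\langle v_\chi,v_{\chi'}\rangle\ll X^cZ^{3/4}\qquad(\chi\neq\chi').\]
On the diagonal we have
\[\langle v_\chi,v_\chi\rangle\ll Z^{1+\eta}\prod_{\norm\QQ>4D^2}\bigl(1-D\,\norm\QQ^{-1-\eta}\bigr)^{-1}\ll Z^{1+\eta}.\]

Let $b(\ida)\leq\nu!$ be the number of ways of writing $\ida$ as an ordered product of $\nu$ primes of $\mathcal T$, and put $w(\ida)=b(\ida)\exp(\norm\ida/(2Z))$. This function is supported on $\norm\ida\leq Z$, so $\|w\|^2\ll Z$. For $\chi\in\mathcal F$ and $X$ large,
\[|\langle w,v_\chi\rangle|=\Bigl|\sum_{\QQ\in\mathcal T}a_\chi(\QQ)\Bigr|^\nu\geq Z^{1-2\eta}.\]
By Lemma \ref{bombieri} we get $|\mathcal F|Z^{2-4\eta}\ll Z\bigl(Z^{1+\eta}+|\mathcal F|X^cZ^{3/4}\bigr)$, and therefore
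\[|\mathcal F|\ll Z^{5\eta}+|\mathcal F|X^cZ^{-1/8}\leq X^{1/4}+|\mathcal F|X^{-1}.\]
For large $X$ this proves the lemma.
\end{proof}

\section{Embedding problems with $l$-group kernel}
Shafarevich solves a split embedding problem with kernel $P(n,j)$ by induction on $j$. At each step he adds new ramified primes, whose task is to keep all the ramified primes of residue degree one. In this section we follow the same plan, but we draw all the primes from one finite subset of a given thick set. Two points require care. The number of primes must be bounded in advance, so that Lemma \ref{sieve} applies. Moreover the available primes may all lie in one nontrivial ray class, so we use them only in products whose exponents add up to zero.

We fix the following data for the whole section:
\begin{enumerate}
\item a finite Galois extension $K/k$ with group $\Gamma$, a primitive $l$-th root of unity $\zeta\in K$ and a power $q>1$ of $l$;
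\item a thick set $S$ of primes of $k$ which split completely in $K$ and have norm $1$ modulo $q$;
\item a finite set $\Sigma$ of places of $k$, containing those above $l$ and $\infty$ and those ramified in $K$, such that the ring of $\Sigma$-integers of $K$ is a principal ideal domain;
\item a nonempty finite set $Y\subseteq G_k$ containing topological generators of a decomposition group at each place of $\Sigma$ (see Theorem \ref{duality}(a)).
\end{enumerate}
The image of $g\in G_k$ in $\Gamma$ is denoted by $\bar g$. For every prime $\PP$ of $K$ outside $\Sigma$ we fix a generator $\pi_\PP$ of $\PP$ in the ring of $\Sigma$-integers. For $\alpha\in K^*$ we define $\chi_\alpha:G_K\to\F_l$ by $g(\sqrt[l]\alpha)=\zeta^{\chi_\alpha(g)}\sqrt[l]\alpha$.

If $R$ is a finite set of primes of $k$ outside $\Sigma$, let $U_R$ be the finite group of classes in $K^*/K^{*l}$ whose valuations outside $\Sigma\cup R$ are divisible by $l$. It is the direct product of $U_\emptyset$ and of the groups generated by the $\pi_\PP$ with $\PP$ above $R$. By Kummer theory $K(\sqrt[l]{U_R})$ is the maximal elementary abelian $l$-extension of $K$ unramified outside $\Sigma\cup R$. We put $K_0=K(\sqrt[l]{U_\emptyset})$; this field is Galois over $k$.

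Choose one prime of $K$ above each prime of $S\setminus\Sigma$. Among them there is a thick subset $\Ss$ such that all $\QQ\in\Ss$ have the same Frobenius element $f_0\in\gal(K_0/K)$, and all the corresponding $\pi_\QQ$ have the same class in the finite group $\prod_{w\mid\Sigma}K_w^*/K_w^{*l}$. We fix such a set $\Ss$.

\begin{defn}
A subset $\Ss'\subseteq\Ss$ is \emph{$r$-rich} if it has the following property. Let $R$ be a set of at most $r$ primes of $k$ lying below $\Ss'$. Let $L/K$ be an $l$-extension of degree at most $r$, unramified outside $\Sigma\cup R$, whose largest subextension unramified outside $\Sigma$ is $K_0$. Then every $f\in\gal(L/K)$ extending $f_0$ belongs to the Frobenius class of some prime of $\Ss'$ not above $R$.
\end{defn}

Clearly an $r$-rich set is $r'$-rich for all $r'\leq r$.

\begin{lemma}\label{rich}
For every $r\geq1$ there is an $r$-rich set.
\end{lemma}
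\begin{proof}
There is a constant $C$ such that, for $X\geq2$, all fields $L$ as in the definition with $R$ below $\Ss(X)$ satisfy $|\mathrm{disc}\,L|\leq X^C$. Indeed their degree is bounded, and apart from a fixed finite set they are ramified above at most $r$ rational primes, none exceeding $X$. We take $\eta$ from Lemma \ref{sieve} with $D=r$, and we apply that lemma to $\mathcal T=\Ss(X)$, for a large $X$ with $|\Ss(X)|\geq X^{1-\eta}$.

We obtain $\Ss'$ from $\mathcal T$ by deleting every prime which has a $\Gamma$-conjugate at which some character of $\mathcal F$ is ramified. This deletes $O(X^{1/2}\log X)$ primes.

Let $R$, $L$ and $f$ be as in the definition, and let $\mathcal C$ be the conjugacy class of $f$. The number of primes of $\mathcal T$ not above $R$ and with Frobenius class $\mathcal C$ is
\[\frac{|\mathcal C|}{[L:K]}\sum_\chi\overline{\chi(f)}\sum_{\QQ\in\mathcal T}\chi(\QQ)+O(1),\]
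where $\chi$ runs through the irreducible characters of $\gal(L/K)$. Every character of $\gal(K_0/K)$, including the trivial one, contributes $|\mathcal T|$ to the double sum. Every other $\chi$ is ramified above $R$ and so is not in $\mathcal F$. Since $\sum\chi(1)\leq r$, these characters contribute at most $|\mathcal T|/2$ in absolute value. Hence there are at least $|\mathcal T|/(2r)-O(1)$ such primes, and for large $X$ not all of them have been deleted.
\end{proof}

We now study the residue symbols between primes of $\Ss$. Let $\A$ be the finite group of functions $\Gamma\setminus\{1\}\to\mu_l$, with the involution $h^*(\gamma)=\gamma(h(\gamma^{-1}))$. Fix $\QQ_0\in\Ss$. For $\QQ,\QQ'\in\Ss$, possibly equal, we define two elements of $\A$ by
\[A(\QQ,\QQ')(\gamma)=\leg{\gamma\pi_{\QQ'}}{\QQ},\qquad B(\QQ,\QQ')=\frac{A(\QQ,\QQ')}{A(\QQ_0,\QQ_0)}.\]
The diagonal values are essentially the spins of \cite{FIMR}. We cannot prescribe them, but we will only need to know their shape. The treatment of involutions in the next proof is the usual one; compare Section 12 of \cite{FIMR}.

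\begin{lemma}\label{spin}
We have $B(\QQ,\QQ')=B(\QQ',\QQ)^*$. Moreover $B(\QQ,\QQ)=hh^*$ for some $h\in\A$.
\end{lemma}
\begin{proof}
By Theorem \ref{reciprocity} and the choice of $\Ss$, there are constants $\kappa(\gamma)\in\mu_l$ such that
\begin{equation}\label{kappa}
\leg{\gamma\pi_{\QQ'}}{\QQ}=\kappa(\gamma)\leg{\pi_\QQ}{\gamma\QQ'}=\kappa(\gamma)\cdot\gamma\leg{\gamma^{-1}\pi_\QQ}{\QQ'}
\end{equation}
whenever $\gamma\QQ'\neq\QQ$. Thus $A(\QQ,\QQ')=\kappa A(\QQ',\QQ)^*$. Dividing by the same identity for $(\QQ_0,\QQ_0)$ gives the first assertion.

In particular $s=B(\QQ,\QQ)$ satisfies $s=s^*$. If $l$ is odd we take $h=s^{(l+1)/2}$. Let $l=2$. On each pair $\{\gamma,\gamma^{-1}\}$ of distinct elements we put $h(\gamma)=s(\gamma)$ and $h(\gamma^{-1})=1$. It remains to show that $s(\gamma)=1$ when $\gamma$ has order $2$, and we may assume that $\QQ\neq\QQ_0$.

Put $z=\pi_\QQ\pi_{\QQ_0}$. By the first assertion $B(\QQ,\QQ_0)(\gamma)=B(\QQ_0,\QQ)(\gamma)$, so expanding the symbol gives $\leg{\gamma z}{z}=s(\gamma)$. The $\Sigma$-integer $\delta=\gamma z-z$ is nonzero and prime to $z$, and $z$ is a square at all places above $\Sigma$. Hence
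\[s(\gamma)=\leg\delta z=\leg z\delta.\]
Let $\PP$ be a prime outside $\Sigma$ dividing $\delta$. Since $\gamma\delta=-\delta$, the prime $\gamma\PP$ divides $\delta$ to the same power. If $\gamma\PP\neq\PP$, then $\leg z{\gamma\PP}=\leg{\gamma z}\PP=\leg z\PP$, and the two contributions cancel. If $\gamma\PP=\PP$, then $\gamma$ acts nontrivially on the residue field, because $\PP$ is unramified over $k$. The residue of $z$ lies in the subfield fixed by $\gamma$ and is therefore a square. So $\leg z\delta=1$.
\end{proof}

The next lemma produces the new ramified primes. Cancelling equal spins by the pigeonhole principle is an idea of Shafarevich; see also \cite{SW} and Section 9 of \cite{Demeio}.

\begin{lemma}\label{correction}
For every $a\geq1$ there is an $r$ with the following property. Let $\Ss'$ be $r$-rich and let $R$ be a set of at most $a$ primes below $\Ss'$. Let $\Omega/K$ be an $l$-extension of degree at most $a$, unramified outside $\Sigma\cup R$, whose Galois group is generated by the inertia groups above $R$. Let $c_1,\dots,c_d$, with $d\leq a$, be $\mu_l$-valued functions on the primes of $K$ above $R$, such that
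\begin{equation}\label{compatible}
\prod_\PP c_i(\PP)^{v_\PP(\alpha)}=1\qquad\text{for all }\alpha\in K^*\cap\Omega^{*l}.
\end{equation}
Then there are $z_1,\dots,z_d\in K^*$ such that:
\begin{enumerate}
\item[(a)] outside $\Sigma$ the divisor of each $z_i$ consists of six primes of $\Ss'$, with exponents $\pm1$; these $6d$ primes are distinct, do not lie above $R$ and split completely in $\Omega$;
\item[(b)] $\leg{z_i}\PP=c_i(\PP)$ for every $\PP$ above $R$;
\item[(c)] if $\QQ$ is one of the six primes of $z_i$, then $\leg{\gamma z_{i'}}\QQ=1$ for all $(\gamma,i')\neq(1,i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W\subseteq U_R$ be the group of classes which become $l$-th powers in $\Omega$. The hypothesis on the inertia groups gives $W\cap U_\emptyset=1$. So there is a character $\psi_0:U_R\to\mu_l$ which is trivial on $W$ and corresponds to $f_0$ on $U_\emptyset$. By \eqref{compatible} the characters
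\[\psi_i(\alpha)=\psi_0(\alpha)\prod_\PP c_i(\PP)^{v_\PP(\alpha)}\qquad(1\leq i\leq d)\]
have the same two properties.

\emph{Choosing one prime.} Suppose that at most $6a+2|\A|$ primes $\QQ'\in\Ss'$, not above $R$, have been chosen, and let $\psi$ be one of $\psi_0,\dots,\psi_d$. We claim that there is a further prime $\QQ\in\Ss'$, not above $R$ and splitting completely in $\Omega$, such that $\leg\alpha\QQ=\psi(\alpha)$ for $\alpha\in U_R$ and such that all the symbols $\leg{\gamma\pi_{\QQ'}}\QQ$, with $\gamma\in\Gamma$, take prescribed values.

Let $R'$ consist of $R$ and of the primes below the $\QQ'$. The latter split completely in $K$, so the elements $\gamma\pi_{\QQ'}$ form a basis of a complement of $U_R$ in $U_{R'}$. Our requirements thus define a character of $U_{R'}$, that is, an automorphism of $M=K(\sqrt[l]{U_{R'}})$ over $K$. It extends $f_0$ and is trivial on $\Omega\cap M=K(\sqrt[l]W)$. Hence it extends to an automorphism $f$ of $L=\Omega M$ which is trivial on $\Omega$.

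The normal subgroup $I$ of $\gal(L/K)$ generated by the inertia groups above $R'$ maps onto $\gal(\Omega/K)$. So $\gal(L/K)/I$ is a quotient of $\gal(L/\Omega)$ and is elementary abelian. It follows that the fixed field of $I$ is $K_0$. Finally $|R'|$ and $[L:K]$ are bounded in terms of $a$ and of the fixed data. If $r$ exceeds these bounds, the claim follows from the definition of an $r$-rich set.

\emph{Choosing a triple.} For every element $s\in\A$ of the form $hh^*$ we fix one such $h=h_s$. By the claim we choose successively primes $\QQ^{(1)},\dots,\QQ^{(2|\A|+1)}$, all with the same character $\psi$. Write $s_u=B(\QQ^{(u)},\QQ^{(u)})$; by Lemma \ref{spin} the function $h_{s_u}$ is defined. When choosing $\QQ^{(v)}$ we require, for every $u<v$, that
\[B(\QQ^{(v)},\QQ^{(u)})=\begin{cases}h_{s_u}&\text{if $s_w\neq s_u$ for all $w$ with $u<w<v$,}\\(h_{s_u}^*)^{-1}&\text{otherwise.}\end{cases}\]
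Some value $s$ occurs three times among the $s_u$. Let $\QQ_1,\QQ_2,\QQ_3$ be the primes giving its first three occurrences, and discard the others. With $h=h_s$, Lemma \ref{spin} shows that
\[\bigl(B(\QQ_u,\QQ_v)\bigr)_{u,v}=\begin{pmatrix}hh^*&h^*&h^{-1}\\h&hh^*&h^*\\(h^*)^{-1}&h&hh^*\end{pmatrix}.\]
Therefore
\begin{equation}\label{rows}
B(\QQ_u,\QQ_1)\,B(\QQ_u,\QQ_2)^{-1}B(\QQ_u,\QQ_3)=1\qquad(u=1,2,3).
\end{equation}
To this triple we attach the element $\pi_{\QQ_1}\pi_{\QQ_2}^{-1}\pi_{\QQ_3}$.

\emph{The elements $z_i$.} We construct $2d$ triples in turn, with the characters $\psi_1,\psi_0,\psi_2,\psi_0,\dots,\psi_d,\psi_0$. Whenever a prime $\QQ$ is chosen, we also require that
\begin{equation}\label{cross}
B(\QQ,\QQ')=1\qquad\text{and}\qquad\leg{\pi_{\QQ'}}\QQ=1
\end{equation}
for all $\QQ'$ in the triples already completed. Let $z_i$ be the element of the $(2i-1)$-th triple divided by that of the $2i$-th. Then (a) holds.

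The six exponents in $z_i$ add up to zero, so $z_i$ is an $l$-th power at every place above $\Sigma$. By Theorem \ref{reciprocity}, for $\PP$ above $R$,
\[\leg{z_i}\PP=\leg{\pi_\PP}{z_i}=\frac{\psi_i(\pi_\PP)}{\psi_0(\pi_\PP)}=c_i(\PP),\]
which is (b).

Let $\QQ$ be a prime of $z_i$ and let $\QQ'$ run through the six primes of $z_{i'}$. For $\gamma\neq1$, again because the exponents add up to zero,
\[\leg{\gamma z_{i'}}\QQ=\prod_{\QQ'}B(\QQ,\QQ')(\gamma)^{v_{\QQ'}(z_{i'})}.\]
A triple containing $\QQ$ contributes $1$ by \eqref{rows}, and any other triple contributes $1$ by \eqref{cross} and Lemma \ref{spin}. For $\gamma=1$ and $i'\neq i$, the six symbols $\leg{\pi_{\QQ'}}\QQ$ are equal: by \eqref{cross} and \eqref{kappa} they are $1$ if $i'<i$ and $\kappa(1)$ if $i'>i$. So $\leg{z_{i'}}\QQ=1$, and (c) is proved.
\end{proof}

We can now describe the objects of the induction.

\begin{defn}\label{scholz}
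A \emph{Scholz pair} of type $(n,j)$ consists of a homomorphism $\varphi:G_k\to P(n,j)\rtimes\Gamma$ lifting $g\mapsto\bar g$ and a finite set $R$ of primes below $\Ss$, such that:
\begin{enumerate}
\item $\varphi$ is unramified outside $\Sigma\cup R$;
\item $\varphi(y)=\bar y$ for all $y\in Y$;
\item above each prime of $R$, the decomposition group and the inertia group have the same image;
\item the images of the inertia groups above $R$ generate $P(n,j)$.
\end{enumerate}
\end{defn}

If $(\varphi,R)$ is a Scholz pair and $\rho$ is a shrinking, then $(\rho\varphi,R)$ is again a Scholz pair.

\begin{lemma}\label{lifting}
Given $n\geq1$ and $j\geq2$, there is an $m$ with the following property. For every Scholz pair $(\varphi,R)$ of type $(m,j-1)$ there is a shrinking $\rho:F(m)\to F(n)$ such that $\rho\varphi$ lifts to a homomorphism $G_k\to P(n,j)\rtimes\Gamma$ unramified outside $\Sigma\cup R$.
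\end{lemma}
\begin{proof}
Put $\Gamma_0=\gal(K_0/k)$, take $m$ from Lemma \ref{shrinking} with $t=|\Gamma_0|$, and write $E=E(m,j)$. The obstruction to lifting $\varphi$ is a class $o\in H^2(G_{\Sigma\cup R},E)$, where the action on $E$ factors through $\Gamma$.

At a place of $\Sigma$, property 2 shows that $\varphi$ agrees with $g\mapsto\bar g$ on a decomposition group, so it lifts locally. At $\p\in R$ the local homomorphism takes values in $P(m,j-1)$ and factors through the tame quotient, which has generators $\sigma,\tau$ and the relation $\sigma\tau\sigma^{-1}=\tau^{\norm\p}$. By property 3 we may assume that $\varphi(\sigma)=1$. We send $\sigma$ to $1$ and $\tau$ to any lift of $\varphi(\tau)$; the relation is respected since $q$ divides $\norm\p-1$. Hence $o\in\sha^2(G_{\Sigma\cup R},E)$.

A cocycle $\omega$ representing a class of $\sha^1(G_{\Sigma\cup R},E')$ restricts to a homomorphism $G_K\to E'$ which is unramified outside $\Sigma$. So $\omega$ factors through $\Gamma_0$. The pairing with $o$ is a linear form on these cocycles, and we extend it to the space of all maps $\Gamma_0\to E'$. Identifying $\mu_l$ with $\F_l$, we find elements $\varepsilon_g\in E$ such that
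\[\langle o,\omega\rangle=\sum_{g\in\Gamma_0}\omega(g)(\varepsilon_g).\]
Let $\rho$ be a shrinking which kills all the $\varepsilon_g$. By naturality $\rho_*o$ is orthogonal to $\sha^1(G_{\Sigma\cup R},E(n,j)')$, so it vanishes by Theorem \ref{duality}(b). This class is the obstruction to lifting $\rho\varphi$.
\end{proof}

\begin{prop}\label{induction}
For all $n,j\geq1$ there is an $r$ such that, for every $r$-rich set $\Ss'$, there is a Scholz pair $(\varphi,R)$ of type $(n,j)$ in which $R$ consists of at most $r$ primes below $\Ss'$.
\end{prop}
\begin{proof}
We use induction on $j$, for all $n$ at once. Take $m_1$ from Lemma \ref{shrinking}, applied to $n$, $j$ and $t=|Y|$, and put $E=E(m_1,j)$.

\emph{Lifting.} Let $j\geq2$. Take $m_2$ from Lemma \ref{shrinking}, applied to $m_1$, $j$ and $t=1$, and take $m_3$ from Lemma \ref{lifting}, applied to $m_2$ and $j$. Let $r_0$ be the number given by the inductive hypothesis for $(m_3,j-1)$, and assume that $r\geq r_0$. We obtain a Scholz pair $(\varphi,R)$ of type $(m_2,j-1)$, with $R$ below $\Ss'$ and $|R|\leq r_0$, together with a lift $\tilde\varphi:G_k\to P(m_2,j)\rtimes\Gamma$ unramified outside $\Sigma\cup R$.

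For $\p\in R$ let $\PP_\p$ be the prime of $\Ss'$ above it. In a decomposition group above $\PP_\p$ we choose a Frobenius lift $\sigma_\p$ with $\varphi(\sigma_\p)=1$, and an inertia element $\tau_\p$ such that $\chi_\alpha(\tau_\p)\equiv v_{\PP_\p}(\alpha)\pmod l$ for all $\alpha\in K^*$. Put $\lambda_\p=\tilde\varphi(\sigma_\p)\in E(m_2,j)$, and let $u_\p$ be the image of $\tilde\varphi(\tau_\p)$ in $E(m_2,1)$. We apply a shrinking $F(m_2)\to F(m_1)$ which kills $\sum_\p u_\p\otimes\lambda_\p$, and we keep the same notation. Now $\tilde\varphi$ has values in $P(m_1,j)\rtimes\Gamma$ and
\[\sum_{\p\in R}u_\p\otimes\lambda_\p=0\quad\text{in }E(m_1,1)\otimes E.\]

Let $\Omega$ be the fixed field of $\ker\tilde\varphi$. Since $E$ lies in the Frattini subgroup, property 4 shows that $\gal(\Omega/K)=P(m_1,j)$ and that this group is generated by the inertia groups above $R$. If $\alpha\in K^*\cap\Omega^{*l}$, then $\chi_\alpha$ comes from a linear form on $E(m_1,1)$, which sends $u_\p$ to $v_{\PP_\p}(\alpha)$. Hence
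\begin{equation}\label{tensor}
\sum_{\p\in R}v_{\PP_\p}(\alpha)\lambda_\p=0.
\end{equation}
For $j=1$ we take instead $\tilde\varphi(g)=\bar g$, $R=\emptyset$, $\Omega=K$ and $r_0=0$, so that \eqref{tensor} is trivially true.

\emph{Correcting the Frobenius elements.} Let $b_1,\dots,b_d$ be a basis of $E$ and write $\lambda_\p=\sum_i\lambda_{\p,i}b_i$. Put $c_i(\PP_\p)=\zeta^{-\lambda_{\p,i}}$, and $c_i(\PP)=1$ for the other primes above $R$. Then \eqref{tensor} gives \eqref{compatible}. We take $r\geq r_0+6d$, and large enough for Lemma \ref{correction} with $a=r_0+|P(m_1,j)|$. This choice does not depend on $\Ss'$. Let $z_1,\dots,z_d$ be the elements given by that lemma, and let $R'$ consist of $R$ and of the $6d$ new primes of $k$.

Let $\xi:G_k\to E$ be a cocycle representing the corestriction of $\sum_i\chi_{z_i}b_i\in H^1(G_K,E)$. If $\tilde\gamma\in G_k$ lifts $\gamma\in\Gamma$, then
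\begin{equation}\label{cor}
\xi(g)=\sum_{i=1}^d\sum_{\gamma\in\Gamma}\chi_{z_i}(\tilde\gamma^{-1}g\tilde\gamma)\,\gamma b_i\qquad(g\in G_K).
\end{equation}
The map $\varphi'(g)=\xi(g)\tilde\varphi(g)$ is a homomorphism, congruent to $\tilde\varphi$ modulo $E$. By \eqref{cor} it is unramified outside $\Sigma\cup R'$.

Let $\p\in R$. Then $\xi$ vanishes on the inertia groups above $\p$, and $\tilde\gamma^{-1}\sigma_\p\tilde\gamma$ is a Frobenius lift at $\gamma^{-1}\PP_\p$. So Lemma \ref{correction}(b) gives $\xi(\sigma_\p)=-\lambda_\p$, that is, $\varphi'(\sigma_\p)=1$.

Let $\QQ$ be a prime of $z_i$. It splits completely in $\Omega$, so $\tilde\varphi$ is trivial on its decomposition groups. By Lemma \ref{correction}(c), the element $z_{i'}$ is a local $l$-th power at $\gamma^{-1}\QQ$ unless $(\gamma,i')=(1,i)$. Hence $\varphi'=\chi_{z_i}b_i$ on a decomposition group above $\QQ$. Since $v_\QQ(z_i)=\pm1$, both this group and its inertia subgroup have image $\F_lb_i$.

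Thus $(\varphi',R')$ has properties 1 and 3. It has property 4 because the new inertia groups generate $E$ and the old ones generate $P(m_1,j)$ modulo $E$.

\emph{The elements of $Y$.} For $y\in Y$ we have $\varphi'(y)=\varepsilon_y\bar y$ with $\varepsilon_y\in E$. By the choice of $m_1$, some shrinking $\rho:F(m_1)\to F(n)$ kills all the $\varepsilon_y$. Then $(\rho\varphi',R')$ is the required Scholz pair.
\end{proof}

\section{Solvable extensions}
As in Shafarevich's proof, we pass from $l$-groups to solvable groups by Ore's reduction to split embedding problems. The only additional difficulty is that a thick set of primes has to split in the field constructed at the previous step, and Lemma \ref{limit} takes care of this. We first restate the outcome of Section 2.

\begin{prop}\label{split}
Let $\theta:G_k\to H$ be a surjection onto a finite group, and let $H$ act on a finite $l$-group $P$ of exponent dividing $q$, where $q>1$ is a power of $l$. Let $S$ be a thick set of primes of norm $1$ modulo $q$ which split completely in the fixed field of $\ker\theta$, and let $Y\subseteq G_k$ be finite. Then $\theta$ lifts to a surjection $\varphi:G_k\to P\rtimes H$ which agrees with $\theta$ on $Y$, and such that every place at which $\varphi$ is ramified is of one of the following kinds:
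\begin{enumerate}
\item[(a)] it has a decomposition group on which $\varphi=\theta$;
\item[(b)] it belongs to $S$, and its decomposition and inertia groups have the same image, contained in $P$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K$ be obtained by adjoining $\mu_l$ to the fixed field of $\ker\theta$, and let $\Gamma=\gal(K/k)$ act on $P$ through $H$. The primes of $S$ split completely in $K$. We choose $\Sigma$ and enlarge $Y$ as required in Section 2, and we choose an equivariant surjection $P(n,j)\to P$. By Lemma \ref{rich} and Proposition \ref{induction} there is a Scholz pair of type $(n,j)$. We compose its homomorphism with $P(n,j)\rtimes\Gamma\to P\rtimes H$. The result is surjective by property 4 of Definition \ref{scholz}. The places of $\Sigma$ are of kind (a) and the primes of $R$ are of kind (b).
\end{proof}

\begin{teo}\label{main}
Let $k$ be a number field, $G$ a finite solvable group and $T$ a finite set of places of $k$. Let $S$ be a set of primes of $k$ such that $S_q$ is thick for every prime power $q$ dividing the exponent of $G$. Then there is a tame Galois extension $L/k$ with group $G$ which is unramified outside $S$. Moreover $L$ can be chosen so that the places of $T$ split completely and all the ramified primes have residue degree one.
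\end{teo}
\begin{proof}
By Theorem \ref{duality}(a) it suffices to prove the following statement: for every finite set $Y\subseteq G_k$ there is a surjection $G_k\to G$ which is trivial on $Y$, and whose ramified places are primes of $S$, tamely ramified and of residue degree one. We use induction on $|G|$, the trivial group being clear.

If $G\neq1$, its Fitting subgroup is strictly larger than its Frattini subgroup (Satz III.4.2 in \cite{Huppert}). So for some prime $l$ there is a normal $l$-subgroup $P$ of $G$ which is not contained in some maximal subgroup $H$. Then $G=PH$, and multiplication gives a surjection $P\rtimes H\to G$.

Let $q$ be the exponent of $P$, and let $g\in G_k$ be given by Lemma \ref{limit} for the thick set $S_q$. The inductive hypothesis, applied to $H$ and $Y\cup\{g\}$, gives a surjection $\theta:G_k\to H$. Since $\theta(g)=1$, a thick subset of $S_q$ splits completely in the fixed field of $\ker\theta$. We apply Proposition \ref{split} to this subset, and compose $\varphi$ with $P\rtimes H\to G$.

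The resulting surjection is trivial on $Y$. At a place of kind (a) it has the same local behaviour as $\theta$. A place of kind (b) is a prime of $S_q$ of residue degree one. It does not divide $l$ and its inertia group is an $l$-group, so it is tamely ramified.
\end{proof}

The theorem applies whenever each $S_q$ has positive upper density, and more generally whenever each sum $\sum_{\p\in S_q}\norm\p^{-1}$ diverges. We record two particular cases.

\begin{prop}
If the primes of $k$ are divided into finitely many classes, then for one of the classes, say $S$, the set $\pi_A(k,S)$ contains all finite solvable groups.
\end{prop}
\begin{proof}
For every $n$ the primes of norm $1$ modulo $n!$ form a thick set, so one of the classes meets them in a thick set. Some class does so for infinitely many $n$, and it satisfies the hypothesis of Theorem \ref{main} for every $G$.
\end{proof}

\begin{prop}
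Let $G$ be a finite solvable group, $M/k$ a finite Galois extension and $f\in\gal(M/k)$. Suppose that $f$ is trivial on $M\cap k(\mu_q)$ for every prime power $q$ dividing the exponent of $G$. Then $k$ has a tame $G$-extension all of whose ramified primes have $f$ in their Frobenius class in $M/k$.
\end{prop}
\begin{proof}
Let $S$ be the set of primes with this Frobenius class. The automorphism $f$ extends to one of $M(\mu_q)$ which fixes $\mu_q$, so $S_q$ has positive density by the Chebotarev theorem. Hence Theorem \ref{main} applies.
\end{proof}

The congruences in Theorem \ref{main} cannot be omitted. Suppose that $S_q$ is finite, where $q$ is a power of $l$, and consider an extension with group $(\mathbb Z/q\mathbb Z)^n$ unramified outside $S$. At a prime $\p\notin S_q$ not dividing $l$, the inertia group has order dividing $\norm\p-1$, so it consists of multiples of $l$. The subextension with group $(\mathbb Z/l\mathbb Z)^n$ is therefore unramified outside a fixed finite set, and this bounds $n$. We do not know whether the theorem remains true for all solvable groups when the sets $S_q$ are only assumed to be infinite.

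\end{document}
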